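\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\ra}{\rightarrow}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\gr}{\operatorname{gr}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[BN-bounds for genus 5]{A short proof of the higher rank BN-bounds for curves of genus 5}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the upper bounds of Lange and Newstead for non-emptiness of Brill-Noether loci on non-hyperelliptic curves of genus 5. It rests on a single lemma about multiplication of sections, and it improves some of the bounds.
\end{abstract}
\maketitle

\section{Introduction}

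Let $C$ be a smooth non-hyperelliptic complex projective curve of genus $5$. We write $B(n,d,k)$ for the {\it Brill-Noether locus} of stable bundles of rank $n$, degree $d$ and $h^0\ge k$, and $\widetilde B(n,d,k)$ for its semistable counterpart (see Section \ref{back}). Put $\mu=\frac dn$.

For $\mu\le2$, the non-empty loci were determined in \cite{bgn,m1,m2}, so Serre duality leaves the range $2<\mu\le4$. The main results of Lange and Newstead in \cite{ln5} are upper bounds for $k$ in this range, one set for trigonal curves and one for curves of Clifford index $2$. These authors treat genus $4$ and genus $6$ by similar methods in \cite{ln4,ln6}. The purpose of this note is to give a simpler proof of the bounds for genus $5$. In the trigonal case, we prove

\medskip
\noindent{\bf Theorem \ref{thmtrig}.} \emph{Suppose that $C$ is trigonal and $\widetilde B(n,d,k)\ne\emptyset$. Then
\begin{enumerate}
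\item[(i)] $k\le n+\frac14(d-n)$ if $2<\mu\le\frac73$;
\item[(ii)] $k\le d-n$ if $\frac73<\mu\le\frac52$;
\item[(iii)] $k\le\frac{3n}2$ if $\frac52\le\mu\le\frac83$;
\item[(iv)] $k\le\frac n2+\frac{3d}8$ if $\frac83\le\mu<3$;
\item[(v)] $k\le2n$ if $3\le\mu\le4$.
\end{enumerate}
Moreover, if $B(n,3n,k)\ne\emptyset$, then $k\le\frac{8n}5$ or $(n,k)=(1,2)$.}
\medskip

This is \cite[Theorem 4.10]{ln5}, except that for $3<\mu<4$ the bound given there is $\frac25(2n+d)$, which is larger than $2n$. In the other case, we prove

\medskip
\noindent{\bf Theorem \ref{thmcliff}.} \emph{Suppose that $C$ has Clifford index $2$ and $\widetilde B(n,d,k)\ne\emptyset$. Then
\begin{enumerate}
\item[(i)] $k\le n+\frac14(d-n)$ if $2<\mu\le\frac73$;
\item[(ii)] $k\le\frac25(d+n)$ if $\frac73<\mu\le4$.
\end{enumerate}
In particular, $k<d-n$ if $\frac73<\mu\le\frac52$, and $k\le n+\frac13(d-n)$ if $\frac52<\mu\le4$.}
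\medskip

Part (i) and the last sentence make up \cite[Theorem 5.2]{ln5}. Part (ii) is stronger when $\mu<4$, and we have not found it in the literature.

The argument in \cite{ln5} starts from the stability of the dual span of $K_C(-p)$ and a computation of its sections. It continues with an induction on the rank, whose initial cases need refined Clifford inequalities and an analysis of $B(2,5,3)$. It also quotes the results of \cite{bgn,m1,m2,re}, and the bound $n+\frac13(d-n)$ is a theorem of Mercat \cite{m3}. None of these ingredients is assumed here. We use only classical facts on line bundles and the definition of stability.

The method is as follows. If the multiplication map $H^0(A)\otimes H^0(E)\ra H^0(A\otimes E)$ is injective, then Riemann-Roch bounds $h^0(E)$, provided that $E$ has no non-zero homomorphism to $K_C\otimes A^*$. When such homomorphisms exist, we pass to kernels until none is left. The bound then holds for a subbundle $F$, and $E/F$ is built from subsheaves of $K_C\otimes A^*$. To see that a second multiplication map is injective for $E/F$, it is therefore enough to test it on the one bundle $K_C\otimes A^*$. Stability enters when the resulting estimates are added.

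Bounding $h^0(E)$ through multiplication by the sections of $K_C$ or $K_C(-p)$ is an idea of \cite{m1,m2} and \cite[Lemma 3.7]{ln4}. Taking successive kernels is the standard construction of a torsion pair. Our contribution is to combine the two. The proof of Proposition \ref{ptwist} and the pencil in Lemma \ref{lclass}(ii) for trigonal curves are taken from \cite[Proposition 4.3, Lemmas 4.7 and 4.8]{ln5}.

Section \ref{back} collects the classical facts. Section \ref{nonh} contains the main lemma and the bounds common to both types of curve. The two theorems are proved in Sections \ref{trig} and \ref{cliff}. In Section \ref{low}, we settle some cases of rank $3$ which were left open in \cite{ln5}.

\section{Background and some known results}\label{back}

Throughout, $C$ is non-hyperelliptic of genus $5$, with canonical bundle $K$. It has Clifford index $2$ precisely when it is not trigonal. The rank, degree and slope of a bundle $E$ are denoted by $n_E$, $d_E$ and $\mu(E)$. Subbundles and quotient bundles are allowed to be zero. For bundles $A$ and $E$, Riemann-Roch and Serre duality read
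$$
\chi(A\otimes E)=n_Ad_E+(d_A-4n_A)n_E,\qquad H^1(A\otimes E)^*\simeq\Hom(E,K\otimes A^*).
$$

The locus $\widetilde B(n,d,k)$ consists of the S-equivalence classes of semistable bundles $E$ of rank $n$ and degree $d$ with $h^0(\gr E)\ge k$, where $\gr E$ is the direct sum of the Jordan-H\"older factors of $E$. These factors are stable of slope $\frac dn$, and all our bounds are linear in $(n,d)$. So it suffices to prove the bounds for $k=h^0(E)$ with $E$ stable.

By a {\it pencil} we mean a generated line bundle with $h^0=2$. If $C$ is trigonal, it has a pencil $T$ of degree $3$. This is unique, since two such pencils would map $C$ birationally onto a curve of type $(3,3)$ on a quadric, which has arithmetic genus $4$.

\begin{lem}\label{lclass}
\begin{enumerate}
\item[(i)] For general $x,y,z\in C$, we have $h^0(\cO_C(x+y+z))=1$, the bundle $K(-x-y-z)$ is a pencil, and $K(-x-y)$ is generated with $h^0=3$.
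\item[(ii)] $C$ has a pencil $Q$ of degree $4$. If $C$ is not trigonal, then $K\otimes Q^*$ is also a pencil.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By Riemann-Roch, all three statements hold if
$$
h^0(\cO_C(x+y+z+w))=1\quad\text{for every }w\in C.
$$
This is an open condition on $(x,y,z)$. By the general position theorem \cite[Chapter III, \S1]{acgh}, a general hyperplane meets the canonical curve in $8$ distinct points, any $4$ of which are linearly independent. The plane spanned by three of them meets $C$, as a scheme, in these three points only. So they satisfy the condition.

(ii) By Clifford's theorem, line bundles of degree $4$ have $h^0\le2$. The existence theorem of Brill-Noether theory \cite[Chapter V, \S1]{acgh} gives one, say $Q$, with $h^0(Q)=2$, and then $h^0(K\otimes Q^*)=2$. If $C$ is not trigonal, neither bundle can have a base point.

If $C$ is trigonal, take $Q=K\otimes T^*(-q)$ with $q\in C$. Since $h^0(K\otimes T^*)=3$, we have $h^0(Q)=2$. If $q'$ is a base point of $Q$, then $Q(-q')\simeq T$, so $q+q'\in|K\otimes T^{*2}|$. This linear system has degree $2$, hence at most one member. So $Q$ is a pencil for all but at most two points $q$.
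\end{proof}

For bundles $A$ and $E$, we write $A\perp E$ if the multiplication map
$$
H^0(A)\otimes H^0(E)\ra H^0(A\otimes E)
$$
is injective. This relation is symmetric. Let $M_A$ denote the kernel of the evaluation map $H^0(A)\otimes\cO_C\ra A$. The kernel of the multiplication map is $H^0(M_A\otimes E)$, so
\begin{equation}\label{eker}
A\perp E\iff H^0(M_A\otimes E)=0.
\end{equation}

\begin{lem}\label{lperp}
Let $A$ and $E$ be bundles.
\begin{enumerate}
\item[(i)] The class of bundles $G$ with $A\perp G$ is closed under subsheaves and extensions.
\item[(ii)] If $A$ is a line bundle with $h^0(A)=1$, then $A\perp E$.
\item[(iii)] If $A$ is a pencil, then $A\perp E$ if and only if $H^0(A^*\otimes E)=0$.
\item[(iv)] If $A\perp E$ and $\Hom(E,K\otimes A^*)=0$, then $h^0(A)h^0(E)\le\chi(A\otimes E)$.
\end{enumerate}
\end{lem}

\begin{proof}
The first three parts follow from \eqref{eker}, as $M_A=0$ in (ii) and $M_A\simeq A^*$ in (iii), which is the base-point-free pencil trick. In (iv), we have $h^1(A\otimes E)=0$, so $h^0(A\otimes E)=\chi(A\otimes E)$.
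\end{proof}

\section{Non-hyperelliptic curves of genus $5$}\label{nonh}

We begin with the main lemma, which holds on any curve.

\begin{lem}\label{lmain}
Suppose that $A\perp E$. Then $E$ has a subbundle $F$ such that
\begin{enumerate}
\item[(i)] $h^0(A)h^0(F)\le\chi(A\otimes F)$;
\item[(ii)] $E/F$ is a successive extension of subsheaves of $K\otimes A^*$.
\end{enumerate}
In particular, if a bundle $B$ satisfies $B\perp(K\otimes A^*)$, then $B\perp(E/F)$.
\end{lem}

\begin{proof}
Put $E_0=E$. If there is a non-zero homomorphism $E_i\ra K\otimes A^*$, let $E_{i+1}$ be its kernel. The rank drops at each step, so we arrive at a subbundle $F$ with $\Hom(F,K\otimes A^*)=0$. It satisfies (ii) by construction. The other assertions follow from Lemma \ref{lperp}(i) and (iv).
\end{proof}

Fix $x,y,z$ as in Lemma \ref{lclass}(i) and a point $p$ distinct from them. Put
$$
D=x+y+z,\qquad N=K(-D),\qquad L=K(-p).
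$$
The only section of $\cO_C(D)$ does not vanish at $p$, so $H^0(N^*\otimes L)=H^0(\cO_C(D-p))=0$. As $N$ is a pencil, this says that
\begin{equation}\label{eLN}
L\perp N.
\end{equation}
Since $d_L=7$ and $h^0(L)=4$, Lemma \ref{lperp}(iv) gives, for any bundle $G$,
\begin{equation}\label{eL}
L\perp G\ \text{ and }\ \Hom(G,\cO_C(p))=0\quad\Longrightarrow\quad h^0(G)\le\tfrac14(d_G+3n_G).
\end{equation}

\begin{prop}\label{pcommon}
Let $E$ be a bundle of rank $n$ and degree $d$ such that $\Hom(E,\cO_C(p))=0$.
\begin{enumerate}
\item[(i)] If all non-zero subbundles of $E$ have slope $\le\frac73$, then $h^0(E)\le\frac14(d+3n)$.
\item[(ii)] If all non-zero quotient bundles of $E$ have slope $\ge\frac73$, then $h^0(E)\le d-n$.
\end{enumerate}
In particular, (i) applies to semistable bundles with $1<\mu\le\frac73$, and (ii) to semistable bundles with $\mu\ge\frac73$.
\end{prop}

\begin{proof}
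By Lemma \ref{lperp}(ii), we can apply Lemma \ref{lmain} with $A=\cO_C(D)$. Here $K\otimes A^*=N$. In view of \eqref{eLN}, we obtain an exact sequence of bundles
$$
0\ra F\ra E\ra G\ra0
$$
with $h^0(F)\le d_F-n_F$ and $L\perp G$. Being a quotient of $E$, the bundle $G$ has no non-zero homomorphism to $\cO_C(p)$. So \eqref{eL} yields
$$
h^0(E)\le(d_F-n_F)+\tfrac14(d_G+3n_G).
$$
The right-hand side is equal to each of
$$
\tfrac14(d+3n)-\tfrac14(7n_F-3d_F)\qquad\text{and}\qquad(d-n)-\tfrac14(3d_G-7n_G).
$$
The first expression gives (i) and the second gives (ii).
\end{proof}

The following consequence is needed only for the last assertion of Theorem \ref{thmtrig}. It is part of Mercat's result in \cite{m2}.

\begin{cor}\label{ctwo}
Let $E$ be a stable bundle of rank $n$ and slope $2$. Then either $h^0(E)\le\frac{6n}5$, or $n=4$ and $h^0(E)\le5$.
\end{cor}

\begin{proof}
If $K\perp E$, then $5h^0(E)\le\chi(K\otimes E)=6n$ by Lemma \ref{lperp}(iv). Otherwise, by \eqref{eker}, there is a non-zero homomorphism $M_K^*\ra E$. Its image $I$ is generated, of rank $r\le4$. Since $K\perp\cO_C(p)$, we have
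$$
\Hom(I,\cO_C(p))\subset H^0(M_K(p))=0.
$$
In particular $I$ is not trivial, so $h^0(I)\ge r+1$. All non-zero subsheaves of $I$ have slope $\le2$, so Proposition \ref{pcommon}(i) gives
$$
4(r+1)\le4h^0(I)\le d_I+3r\le5r.
$$
Hence $r=4$, $d_I=8$ and $h^0(I)=5$. By stability, $I=E$.
\end{proof}

\section{Trigonal curves of genus $5$}\label{trig}

Let $C$ be trigonal, with pencils $T$ and $Q$ of degrees $3$ and $4$.

\begin{prop}\label{ptwist}
Let $E\not\simeq T$ be a stable bundle of rank $n$, degree $d$ and slope $\mu$. Then
$$
h^0(E)\le\begin{cases}
\frac{3n}2&\text{if }\ \frac52\le\mu\le\frac83,\\[2pt]
\frac n2+\frac{3d}8&\text{if }\ \frac83\le\mu<3,\\[2pt]
\frac{8n}5&\text{if }\ \mu=3.
\end{cases}
$$
\end{prop}

\begin{proof}
In all three cases $H^0(T^*\otimes E)=0$ by stability, so $T\perp E$. The bundle $E'=K\otimes T^*\otimes E^*$ is stable of degree $5n-d$, and
$$
2h^0(E)\le h^0(T\otimes E)=d-n+h^0(E').
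$$
In the first case $\mu(E')\ge\frac73$, so $h^0(E')\le4n-d$ by Proposition \ref{pcommon}(ii). In the second case $2<\mu(E')\le\frac73$, so $h^0(E')\le2n-\frac d4$ by Proposition \ref{pcommon}(i). Substituting gives the first two bounds.

In the third case, Corollary \ref{ctwo} applies to $E'$. Either $2h^0(E)\le2n+\frac{6n}5$, or $n=4$ and $2h^0(E)\le13$, in which case $h^0(E)\le6<\frac{8n}5$.
\end{proof}

\begin{prop}\label{pfour}
A stable bundle $E$ of rank $n$ and slope $\le4$ has $h^0(E)\le2n$.
\end{prop}

\begin{proof}
This is clear if $E\simeq Q$. Otherwise $H^0(Q^*\otimes E)=0$, so $Q\perp E$. Lemma \ref{lmain} with $A=Q$ gives a subbundle $F$ with $2h^0(F)\le d_F\le4n_F$, such that $E/F$ is a successive extension of $n-n_F$ line bundles contained in $K\otimes Q^*$. Each of these has $h^0\le2$. Hence
\begin{equation}\label{efour}
h^0(E)\le\tfrac12d_F+2(n-n_F)\le2n.
\end{equation}
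This is the required bound.
\end{proof}

Collecting these estimates, we obtain the first main result.

\begin{theorem}\label{thmtrig}
Suppose that $C$ is trigonal and $\widetilde B(n,d,k)\ne\emptyset$. Then
\begin{enumerate}
\item[(i)] $k\le n+\frac14(d-n)$ if $2<\mu\le\frac73$;
\item[(ii)] $k\le d-n$ if $\frac73<\mu\le\frac52$;
\item[(iii)] $k\le\frac{3n}2$ if $\frac52\le\mu\le\frac83$;
\item[(iv)] $k\le\frac n2+\frac{3d}8$ if $\frac83\le\mu<3$;
\item[(v)] $k\le2n$ if $3\le\mu\le4$.
\end{enumerate}
Moreover, if $B(n,3n,k)\ne\emptyset$, then $k\le\frac{8n}5$ or $(n,k)=(1,2)$.
\end{theorem}

\begin{proof}
As noted in Section \ref{back}, we need only consider stable bundles. Proposition \ref{pcommon} gives (i) and (ii), and Proposition \ref{pfour} gives (v). Proposition \ref{ptwist} gives (iii), (iv) and the last assertion, in which the exception comes from $T$.
\end{proof}

\section{Curves of Clifford index $2$}\label{cliff}

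Now let $C$ have Clifford index $2$, so that $Q$ and $Q'=K\otimes Q^*$ are both pencils. Since $x,y,z$ are general, we may assume that $H^0(Q'(-x-y))=0$. Put
$$
P=K(-x-y),\qquad B=K\otimes M_P.
$$
By Lemma \ref{lclass}(i), $M_P$ has rank $2$ and degree $-6$, so $B$ has rank $2$ and degree $10$. We shall apply Lemma \ref{lmain} first with $Q$ and then with $B$. The next lemma provides what is needed.

\begin{lem}\label{lB}
We have $h^0(B)\ge5$, $B\perp(K\otimes Q^*)$ and $L\perp(K\otimes B^*)$.
\end{lem}

\begin{proof}
The space $H^0(B)$ is the kernel of $H^0(P)\otimes H^0(K)\ra H^0(P\otimes K)$, a map between spaces of dimensions $15$ and $10$. So $h^0(B)\ge5$.

Next, $H^0(Q^*\otimes P)=H^0(Q'(-x-y))=0$, so $P\perp Q$ by Lemma \ref{lperp}(iii). By \eqref{eker}, this means that $H^0(M_P\otimes Q)=0$. But $M_P\otimes Q\simeq Q'^*\otimes B$, so $B\perp Q'$, again by Lemma \ref{lperp}(iii).

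Finally, $N=P(-z)$ is a pencil and $H^0(P)/H^0(N)$ maps isomorphically onto the fibre of $P$ at $z$. The snake lemma for the evaluation maps of $N$ and $P$ gives the familiar sequence (compare \cite{laz})
$$
0\ra N^*\ra M_P\ra\cO_C(-z)\ra0.
$$
Thus $K\otimes B^*=M_P^*$ is an extension of $N$ by $\cO_C(z)$. Now $L\perp N$ by \eqref{eLN} and $L\perp\cO_C(z)$ by Lemma \ref{lperp}(ii). So $L\perp M_P^*$ by Lemma \ref{lperp}(i).
\end{proof}

\begin{prop}\label{pcliff}
Let $E$ be a stable bundle of rank $n$ and degree $d$ with $\frac73\le\mu(E)\le4$. Then
$$
h^0(E)\le\tfrac25(d+n).
$$
\end{prop}

\begin{proof}
If $E\simeq Q$, equality holds. Otherwise $H^0(Q^*\otimes E)=0$, so $Q\perp E$. By Lemmas \ref{lmain} and \ref{lB}, there is a subbundle $F_1\subset E$ with
$$
2h^0(F_1)\le d_{F_1},\qquad B\perp(E/F_1).
$$
By the same lemmas, there is a subbundle $F_2\subset E/F_1$, with quotient $G$, such that
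$$
5h^0(F_2)\le\chi(B\otimes F_2)=2(d_{F_2}+n_{F_2}),\qquad L\perp G.
$$
Since $G$ is a quotient of $E$, we have $\Hom(G,\cO_C(p))=0$, and \eqref{eL} applies. Adding the three estimates,
\begin{align*}
h^0(E)&\le\tfrac12d_{F_1}+\tfrac25(d_{F_2}+n_{F_2})+\tfrac14(d_G+3n_G)\\
&=\tfrac25(d+n)-\tfrac1{10}(4n_{F_1}-d_{F_1})-\tfrac1{20}(3d_G-7n_G).
\end{align*}
Stability gives $d_{F_1}\le4n_{F_1}$ and $3d_G\ge7n_G$, and the result follows.
\end{proof}

\begin{theorem}\label{thmcliff}
Suppose that $C$ has Clifford index $2$ and $\widetilde B(n,d,k)\ne\emptyset$. Then
\begin{enumerate}
\item[(i)] $k\le n+\frac14(d-n)$ if $2<\mu\le\frac73$;
\item[(ii)] $k\le\frac25(d+n)$ if $\frac73<\mu\le4$.
\end{enumerate}
In particular, $k<d-n$ if $\frac73<\mu\le\frac52$, and $k\le n+\frac13(d-n)$ if $\frac52<\mu\le4$.
\end{theorem}

\begin{proof}
Again we need only consider stable bundles. Then (i) is Proposition \ref{pcommon}(i) and (ii) is Proposition \ref{pcliff}. The last assertion follows from (ii), since
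$$
\tfrac25(d+n)=(d-n)-\tfrac15(3d-7n)=n+\tfrac13(d-n)-\tfrac1{15}(4n-d).\qedhere
$$
\end{proof}

\section{Bundles of low rank}\label{low}

The proofs of the two theorems are now complete. As a by-product, we can decide the six loci which are left open in \cite[Proposition 6.3(iii) and (vii)]{ln5}.

\begin{prop}
\begin{enumerate}
\item[(i)] If $C$ has Clifford index $2$, then $B(3,9,5)$ and $B(3,15,8)$ are empty.
\item[(ii)] If $C$ is trigonal and $3n<d<4n$, then $B(n,d,2n)$ is empty. In particular, $B(3,10,6)$, $B(3,11,6)$, $B(3,13,7)$ and $B(3,14,8)$ are empty.
\end{enumerate}
\end{prop}

\begin{proof}
By Serre duality, it suffices to treat the loci with $\mu\le4$. For (i), Theorem \ref{thmcliff}(ii) with $(n,d)=(3,9)$ gives $k\le\frac{24}5$.

For (ii), let $E\in B(n,d,2n)$. For all but finitely many $q\in C$, we can take $Q=K\otimes T^*(-q)$ in the proof of Proposition \ref{pfour}. Equality holds in \eqref{efour} and $\mu(E)<4$, so $F=0$. Thus $E$ is a successive extension of $n$ subsheaves of $K\otimes Q^*=T(q)$, each with two sections. As the sections of $T(q)$ generate $T$, each of these subsheaves is $T$ or $T(q)$. Therefore
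$$
\det E\simeq T^n((d-3n)q)
$$
for infinitely many $q$. This is impossible, because $q\mapsto\cO_C(q)$ is injective and the Jacobian has only finitely many points of order dividing $d-3n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{acgh} E. Arbarello, M. Cornalba, P. A. Griffiths and J. Harris,
\emph{Geometry of Algebraic Curves I}, Springer, New York, 1985.

\bibitem{bgn} L. Brambila-Paz, I. Grzegorczyk and P. E. Newstead,
\emph{Geography of Brill-Noether loci for small slopes}, J. Algebraic Geom. 6 (1997), 645--669.

\bibitem{ln4} H. Lange and P. E. Newstead,
\emph{Higher rank BN-theory for curves of genus 4}, Comm. Algebra 45 (2017), 3948--3966.

\bibitem{ln5} H. Lange and P. E. Newstead,
\emph{Higher rank BN-theory for curves of genus 5}, arXiv:1512.02010.

\bibitem{ln6} H. Lange and P. E. Newstead,
\emph{Higher rank BN-theory for curves of genus 6}, arXiv:1703.09024.

\bibitem{laz} R. Lazarsfeld,
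\emph{A sampling of vector bundle techniques in the study of linear series}, in: Lectures on Riemann Surfaces (Trieste, 1987), World Scientific, 1989, 500--559.

\bibitem{m1} V. Mercat,
\emph{Le probl\`eme de Brill-Noether pour des fibr\'es stables de petite pente}, J. Reine Angew. Math. 506 (1999), 1--41.

\bibitem{m2} V. Mercat,
\emph{Fibr\'es stables de pente 2}, Bull. London Math. Soc. 33 (2001), 535--542.

\bibitem{m3} V. Mercat,
\emph{Clifford's theorem and higher rank vector bundles}, Internat. J. Math. 13 (2002), 785--796.

\bibitem{re} R. Re,
\emph{Multiplication of sections and Clifford bounds for stable vector bundles on curves}, Comm. Algebra 26 (1998), 1931--1944.

\end{thebibliography}
\end{document}
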